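\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed,xcolor,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.95,0.95,0.86}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\mb}{\mathbf}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf The Stieltjes--Fekete problem and degenerate orthogonality:\\[3pt] all rational fields and any number of species}
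\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bertola, Chavez-Heredia and Grava identified the critical configurations of $n$ logarithmic charges in a rational field $A/B$ with the zeros of maximally degenerate orthogonal polynomials. They assumed genericity, excluded the Heine--Stieltjes case and, when $\deg A<\deg B$, required $n$ to be large. We determine the correspondence for all $A$, $B$ and $n$. Once an explicit family of trivial moment functionals is discarded, it is a bijection unless $A/B\sim N/z$ at infinity with $N$ an integer and $N\ge 2n-1$. In that case it can fail, and the only obstruction is one residue. We then prove the corresponding theorem for the nested Bethe equations with any number of species and arbitrary rational fields, where the orthogonal polynomials become maximally degenerate multi-level Hermite--Pad\'e polynomials.
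\end{abstract}

\tableofcontents

\section{Introduction and results}

Let $A,B$ be polynomials, with $B$ monic of degree $b$, and let $\wh\theta$ be a primitive of $A/B$. The energy of $n$ unit charges in the external field $\re\wh\theta$ is
\[
\mathcal E(z_1,\dots,z_n)=-2\sum_{j<k}\log|z_j-z_k|+\sum_{j}\re\wh\theta(z_j).
\]
The \emph{Stieltjes--Fekete problem} asks for its critical points, that is, for the solutions of the \emph{Stieltjes--Bethe equations}
\begin{equation}\label{SB}
\sum_{k\ne j}\frac1{z_j-z_k}=\frac{A(z_j)}{2B(z_j)},\qquad j=1,\dots,n .
\end{equation}
By a solution we always mean an unordered set of $n$ distinct points, none of which is a zero of $B$. For three families of fields, Stieltjes found that \eqref{SB} is solved by the zeros of the Hermite, Laguerre and Jacobi polynomials \cite[\S6.7]{Sz}.

Bertola, Chavez-Heredia and Grava \cite[Theorem 1.3]{BCG} discovered that a link with orthogonality persists for more general fields: the solutions of \eqref{SB} correspond generically to polynomials satisfying the largest possible excess of orthogonality relations. Their theorem is subject to the following restrictions.
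\begin{itemize}
\item $A$ and $B$ are relatively prime (an appendix lifts this generically), and the correspondence requires $A(c)\neq kB'(c)$ for all zeros $c$ of $B$ and all integers $k\ge0$.
\item If $\deg A<b$, then $B$ must have a multiple zero. The classical Heine--Stieltjes case is listed there as open.
\item If $\deg A<b$, then $n$ must be large enough for certain integrals to converge at infinity. The authors ask whether the theorem or only its proof fails for smaller $n$.
\end{itemize}
We remove all of these restrictions, and then extend the result to several species of charges. In short:
\begin{shaded}
\noindent The proper maximally degenerate polynomials are exactly the solutions of the (nested) Stieltjes--Bethe equations that produce no logarithm at infinity. This last condition is automatic unless an explicit exponent is a non-negative integer.
\end{shaded}

We leave aside the trivial pair $(A,B)=(0,1)$, take $n\ge1$, and put
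\[
d=\max\{\deg A,b-1\}\ge0,\qquad \e^{\theta}=\frac{\e^{-\wh\theta}}{B},\qquad N=\lim_{z\to\infty}\frac{zA(z)}{B(z)} .
\]
The number $N$ is defined only when $\deg A<b$, and the phrase ``$N$ is an integer'' includes this condition.

\begin{definition}
A linear map $\M:\C[z]\to\C$ is a \emph{semiclassical moment functional of type $(A,B)$} if $\M[Bp']=\M[Ap]$ for every polynomial $p$. We write $\mu_k=\M[z^k]$ and $D_n=\det[\mu_{j+k}]_{j,k=0}^{n-1}$.
\end{definition}

\begin{definition}\label{defdeg}
A monic polynomial $P$ of degree $n$ is \emph{$\ell$-degenerate} for $\M$ if $\M[z^kP]=0$ for $0\le k<n+\ell$. It is \emph{maximally degenerate} if this holds with $\ell=d-1$. In the latter case we set
\[
\kappa=\chi\,\M[z^{n+d-1}P],\qquad
\chi=\begin{cases}\text{the leading coefficient of }A,&\deg A\ge b,\\ N+1-2n,&\deg A<b,\end{cases}
\]
and we call the pair $(\M,P)$ \emph{proper} if $\kappa\ne0$.
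\end{definition}

Apart from the case $N=2n-1$, properness simply says that the next orthogonality relation fails. We call $(A,B,n)$ \emph{resonant} if $N$ is an integer and $N\ge2n-1$. When $N$ is an integer, $\e^\theta$ is single-valued near infinity, and integration over a large circle gives a functional of type $(A,B)$:
\[
\M_\infty[f]=\frac1{2\pi i}\oint f\,\e^{\theta}\,\dd z .
\]

\begin{shaded}
\begin{theorem}\label{main}
Let $A,B,n$ be as above, with no further assumption. All functionals below are of type $(A,B)$.
\begin{enumerate}
\item[\bf(1)] If $(\M,P)$ is a proper maximally degenerate pair, then the zeros $z_1,\dots,z_n$ of $P$ form a solution of \eqref{SB}, and $BP''-AP'=QP$ for a polynomial $Q$ of degree at most $d-1$. Moreover
\begin{equation}\label{quad}
\M[f]=\kappa\sum_{j=1}^n\frac{f(z_j)}{B(z_j)P'(z_j)^2}\qquad(\deg f\le 2n+d-2),
\end{equation}
and $D_n=\kappa^n\prod_jB(z_j)^{-1}\prod_{j<k}(z_j-z_k)^{-2}\ne0$. In particular $\M$ determines $P$.
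\item[\bf(2)] Conversely, let $P=\prod_j(z-z_j)$ for a solution of \eqref{SB}. In the non-resonant case there is exactly one $\M$ for which $P$ is maximally degenerate with $\kappa=1$. In the resonant case such an $\M$ exists if and only if
\begin{equation}\label{obstr}
\res_{z=\infty}\frac{\e^{\wh\theta(z)}}{P(z)^2}\,\dd z=0,
\end{equation}
and it is then unique up to adding a multiple of $\M_\infty$.
\item[\bf(3)] A monic $P$ of degree $n$ is maximally degenerate for $\M$ with $\kappa=0$ if and only if $\M=\M_0+t\M_\infty$, where $\M_0$ vanishes on all multiples of $P$ and the second term is allowed only in the resonant case. Such an $\M_0$ is a combination of derivatives of Dirac masses at points $c$ with
\begin{equation}\label{finres}
B(c)=0,\qquad A(c)=kB'(c)\ \text{ for some integer }\ 0\le k<\ord_cP .
\end{equation}
Every such point carries a non-zero $\M_0$.
\end{enumerate}
\end{theorem}
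\end{shaded}

The proof is in Section \ref{sec3}. The integrals used in \cite{BCG} converge at infinity when $\re N<2n-1$. Theorem \ref{main} shows that in the complementary half-plane only the integers $N=2n-1,2n,\dots$ are exceptional. Example \ref{exbessel} shows that the correspondence does fail at each of them, for every $n$. Example \ref{exfinite} shows that properness cannot be omitted from item (1).

Four complements accompany the theorem. Theorem \ref{allell} treats every level of degeneracy. Corollary \ref{count} compares multiplicities and counts the solutions of the determinantal equations of \cite{BCG}. Appendix \ref{appcont} gives contours and weights in the Heine--Stieltjes case. Appendix \ref{apptrunc} shows that the resonant exception disappears if only finitely many moments are required.

\paragraph{Several species of charges.}
Let $A_1,\dots,A_r$ be arbitrary polynomials and let $B$ be monic of degree $b$. Take $n_k\geq0$ charges $z^{(k)}_j$ of species $k$, for $k=1,\dots,r$, and let neighbouring species attract each other with half strength. The equilibrium conditions are the \emph{nested Bethe equations}
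\begin{equation}\label{nested}
\sum_{m\ne j}\frac2{z^{(k)}_j-z^{(k)}_m}-\sum_m\frac1{z^{(k)}_j-z^{(k-1)}_m}-\sum_m\frac1{z^{(k)}_j-z^{(k+1)}_m}
=\frac{A_k(z^{(k)}_j)}{B(z^{(k)}_j)} .
\end{equation}
They include the Bethe equations of the $\mathfrak{sl}_{r+1}$ Gaudin model, with regular or irregular singularities. Put $y_k=\prod_j(z-z^{(k)}_j)$, $y_0=y_{r+1}=1$ and $n_0=n_{r+1}=0$. For $0\le i<k\le r$ let
\[
A_{ik}=A_{i+1}+\dots+A_k,\quad d_{ik}=\max\{\deg A_{ik},b-1\},\quad d_k=\sum_{i<k}d_{ik},\quad G_k=A_{0k}+kB',
\]
with $d_0=0$, $G_0=0$ and $\deg0=-\infty$. Finally, for $0\le k\le r$, set
\begin{equation}\label{vk}
\delta=B\frac{\dd}{\dd z},\qquad \nabla_k=\delta+G_k,\qquad v_k=G_k+B\Big(\frac{y_{k+1}'}{y_{k+1}}-\frac{y_k'}{y_k}\Big).
\end{equation}

\begin{definition}
Monic polynomials $y_1,\dots,y_r$, relatively prime to $B$, form a \emph{Bethe tuple} if the coefficients $q_j$ of
\[
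L=(\delta-v_r)\cdots(\delta-v_1)(\delta-v_0)=\delta^{r+1}+q_r\delta^r+\dots+q_0
\]
are polynomials.
\end{definition}

Whenever \eqref{nested} makes sense, it is equivalent to this condition (Lemma \ref{miura}). The definition also gives a meaning to \eqref{nested} when charges collide.

Let $\K=\C((z^{-1}))$ be the field of formal Laurent series at infinity, and let $\deg f$ be the largest exponent occurring in $f\in\K$.

\begin{definition}\label{defsys}
Given functionals $\M_{ik}$ for $0\le i<k\le r$, let $\mb C$ be the upper unitriangular matrix with entries $C_{ik}=\sum_{m\geq 0}\M_{ik}[z^m]z^{-m-1}$. We call $\mb C$ a \emph{semiclassical system of type $(A_1,\dots,A_r;B)$} if
\begin{equation}\label{pearson}
B\mb C'+\mb C\mb G=\mb U\mb C,\qquad \mb G=\operatorname{diag}(G_0,\dots,G_r),
\end{equation}
for a polynomial matrix $\mb U$. A row vector of polynomials $\mb p=(p_0,\dots,p_r)$ is \emph{maximally degenerate of index $(n_1,\dots,n_r)$} for $\mb C$ if $(R_0,\dots,R_r)=\mb p\,\mb C$ satisfies
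\begin{equation}\label{HP}
\deg R_k\le n_{k+1}-n_k-d_k,\qquad k=0,\dots,r .
\end{equation}
We put $W_k=\det[\nabla_i^{\,j}R_i]_{i,j=0}^{k-1}$ and call $(\mb C,\mb p)$ \emph{proper} if $W_{r+1}\ne0$.
\end{definition}

The coefficient of $z^{-m-1}$ in $R_k$ is $\sum_{i<k}\M_{ik}[z^mp_i]$, so \eqref{HP} expresses multiple orthogonality. With $1$ in place of $d_1,\dots,d_r$ it has the form of the ordinary multi-level Hermite--Pad\'e problem \cite{LMS,Ly}. The excess of conditions is therefore $\sum_{k\ge1}(d_k-1)$, which is generically the number of essential parameters in $\mb C$ (Remark \ref{params}). For $r=1$ we recover Definition \ref{defdeg}, with $p_0=P$ and $W_2=\kappa$.

A pair can be \emph{rescaled} to $(\Lambda^{-1}\mb C\Lambda,\mb p\Lambda)$, with $\Lambda$ constant, diagonal and invertible. For each $i<k$ with $\deg A_{ik}<b$ we define the exponent
\[
\nu_{ik}=\lim_{z\to\infty}\frac{zA_{ik}}{B}+n_i-n_{i+1}-n_k+n_{k+1}+\sum_{j=i}^{k-1}(b-d_{jk}).
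\]
For $r=1$ it equals $N+1-2n$.

\begin{shaded}
\begin{theorem}\label{main2}
Let $A_1,\dots,A_r,B$ and $n_1,\dots,n_r$ be arbitrary.
\begin{enumerate}
\item[\bf(1)] If $(\mb C,\mb p)$ is a proper maximally degenerate pair, then $W_1=p_0,W_2,\dots,W_r$ are polynomials of degrees exactly $n_1,\dots,n_r$. Made monic, they form a Bethe tuple.
\item[\bf(2)] A Bethe tuple of degrees $n_1,\dots,n_r$ arises in this way if and only if the equations
\begin{equation}\label{nolog}
(\nabla_k-v_{k-1})\cdots(\nabla_k-v_0)R_k=\frac{y_{k+1}}{y_k},\qquad k=0,\dots,r,
\end{equation}
have solutions $R_k\in\K$, that is, formal solutions free of logarithms.
\item[\bf(3)] If no $\nu_{ik}$ is a non-negative integer, then item {\rm(1)} gives a bijection between proper maximally degenerate pairs, up to rescaling, and Bethe tuples.
\end{enumerate}
\end{theorem}
\end{shaded}

For $k=0$, equation \eqref{nolog} reads $R_0=y_1$. The theorem is proved in Section \ref{sec4}.

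\paragraph{Connection with earlier results.}
The notion of maximal degeneracy, and the observation that it makes a Wronskian constant, are due to \cite{BCG}. For a general polynomial this Wronskian is the electrostatic partner of Mart\'inez-Finkelshtein, Orive and S\'anchez-Lara \cite{MOS}, who build on work of Ismail \cite{Is}. The ``only if'' half of Theorem \ref{allell} is an algebraic version of their electrostatic model. The paper \cite{MOS} also derives a two-species equilibrium, with additional charges, from multiple orthogonality for two weights. Our converse constructions use formal series in place of the dual contours of \cite{BCG}, so no question of convergence arises.

When the zeros of $B$ are real and simple and the fixed charges are positive, the excess orthogonality of Heine--Stieltjes polynomials was found by Felder and Willwacher \cite[\S5]{FW}. Their argument uses positivity. We borrow from them the view of the orthogonality relations as a bilinear system. The number $\binom{n+d-1}{n}$ in Corollary \ref{count} goes back to Heine; see Shapiro \cite{Sh} and, for $B=1$, Masoero and Shapiro \cite{MS}. What the corollary adds is the statement about the determinantal equations. For classical weights, \eqref{quad} is the known formula for the Christoffel numbers \cite[\S15.3]{Sz}.

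The description of nested Bethe equations by factorized operators and Wronskians is due to Mukhin and Varchenko \cite{MV1} and, in the language of Miura opers, to Frenkel \cite{Fr}. For two singular points and special weights, Mukhin and Varchenko \cite{MV2} identified $y_1$ with a Jacobi--Pi\~neiro polynomial. The determinant estimate in Section \ref{sec4} follows the pattern of the Siegel--Shidlovskii method \cite{Shi}.

\section{Semiclassical moment functionals}

For $f\in\K$ let $[f]_+$ be its polynomial part, let $[f]_-=f-[f]_+$, and let $\langle f\rangle$ be the coefficient of $z^{-1}$. Put $\K_m=\{f:\deg f\le m\}$. Rational functions are identified with their expansions at infinity.

A functional $\M$ is encoded by its Stieltjes series $C=\sum_k\mu_kz^{-k-1}\in\K_{-1}$, through $\M[f]=\langle fC\rangle$. Set
\[
\nabla f=(Bf)'+Af .
\]
Since $\langle g'\rangle=0$ for all $g\in\K$, we have $\M[Bp'-Ap]=-\langle p\,\nabla C\rangle$. This gives the standard criterion (see \cite{Ma})
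\begin{equation}\label{crit}
\M\text{ is of type }(A,B)\iff U:=\nabla C\text{ is a polynomial}.
\end{equation}
Everything we need at infinity is contained in the following lemma.

\begin{lemma}\label{first}
Let $g\in\K$, $\mathcal Df=Bf'+gf$ and $e=\max\{\deg g,b-1\}$. Then
\[
\mathcal Dz^m=\sigma(m)z^{m+e}+\text{lower terms}.
\]
Here $\sigma(m)$ is the leading coefficient of $g$ if $\deg g\ge b$. Otherwise $\sigma(m)=m+g_{b-1}$, where $g_{b-1}$ is the coefficient of $z^{b-1}$ in $g$.
\begin{enumerate}
\item[\rm(i)] If $\sigma(j)\ne0$ for all integers $j\le m$, then $\mathcal D:\K_m\to\K_{m+e}$ is bijective.
\item[\rm(ii)] If $\sigma(m_0)=0$ for an integer $m_0$, then $\ker\mathcal D$ is spanned by a series $w$ of degree $m_0$. The equation $\mathcal Df=h$ is solvable in $\K$ if and only if $\langle h/(Bw)\rangle=0$, and it then has a solution with $\deg f\le\deg h-e$.
\end{enumerate}
\end{lemma}

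\begin{proof}
The formula for $\mathcal Dz^m$ is immediate, and (i) follows by solving for one coefficient at a time. In (ii) we have $g/B=-m_0/z+O(z^{-2})$. Hence $w=\exp(-\int g/B)$ belongs to $\K$ and has degree $m_0$, and $\mathcal Df=Bw\,(f/w)'$. A series has a primitive in $\K$ exactly when it has no term in $z^{-1}$, and termwise integration gives the degree bound.
\end{proof}

For $\mathcal D=\nabla$ we have $e=d$ and $\sigma(-2n-d)=\chi$. Case (ii) occurs exactly when $N$ is an integer, and then
\begin{equation}\label{kernel}
w=\e^\theta,\qquad \deg w=-N-d-1,\qquad \frac1{Bw}=\e^{\wh\theta}.
\end{equation}

\begin{remark}\label{params}
The matrix $\mb U$ in \eqref{pearson} is upper triangular with diagonal $\mb G$, and the $(i,k)$ entry of that equation reads
\[
BC_{ik}'+(G_k-G_i)C_{ik}=U_{ik}+\sum_{i<j<k}U_{ij}C_{jk}.
\]
In particular $\M_{k-1,k}$ is of type $(A_k,B)$. Suppose that no $zA_{ik}/B$ has an integer limit at infinity. By Lemma \ref{first}(i) the left side runs once through $\K_{d_{ik}-1}$ as $C_{ik}$ runs through $\K_{-1}$. By induction on $k-i$, each $C_{ik}$ contributes $d_{ik}$ free parameters. The total is $\sum_kd_k$, and rescaling generically removes $r$ of them.
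\end{remark}

\section{Degenerate orthogonal polynomials and the Fekete problem}\label{sec3}

Let $\M$ be of type $(A,B)$ and let $P$ be a monic polynomial. Put
\[
S=[PC]_+,\qquad R=[PC]_-=\sum_{k\ge0}\M[z^kP]\,z^{-k-1},\qquad W=P\,\nabla R-BP'R .
\]
We call $W$ the \emph{Wronskian} of $(\M,P)$.

\begin{proposition}\label{wr}
The Wronskian is a polynomial of degree at most $\deg P+\deg R+d$, and
\begin{equation}\label{Wid}
W=P^2\,\nabla(R/P)=UP^2+E_S,\qquad E_S:=BSP'-P\,\nabla S .
\end{equation}
If $P$ has degree $n$ and is maximally degenerate, then $W=\kappa$.
\end{proposition}

\begin{proof}
For every $f\in\K$ we have $P^2\nabla(f/P)=P\nabla f-BP'f$. Together with $R/P=C-S/P$ and \eqref{crit}, this gives \eqref{Wid}. The degree bound follows from Lemma \ref{first}. In the maximally degenerate case $R/P=\M[z^{n+d-1}P]z^{-2n-d}+\cdots$, so the polynomial $W$ equals $\kappa+O(z^{-1})$.
\end{proof}

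For any polynomial $S$, differentiation gives $E_S'=S(BP''-AP')-P(\nabla S)'$. Thus
\begin{equation}\label{cong}
E_S\equiv SBP',\qquad E_S'\equiv S(BP''-AP')\pmod P .
\end{equation}
These two congruences yield the correspondence at every level of degeneracy.

\begin{shaded}
\begin{theorem}\label{allell}
Let $P=\prod_{j=1}^n(z-z_j)$ and $-n\le\ell\le d-1$. Let $W$ be a polynomial of degree at most $d-1-\ell$, relatively prime to $P$. Then $P$ is $\ell$-degenerate with Wronskian $W$ for some $\M$ of type $(A,B)$ if and only if both of the following hold:
\begin{enumerate}
\item[\rm(a)] the $z_j$ are distinct, $B(z_j)\neq0$, and
\[
\sum_{k\ne j}\frac2{z_j-z_k}=\frac{A(z_j)}{B(z_j)}+\frac{W'(z_j)}{W(z_j)},\qquad j=1,\dots,n;
\]
\item[\rm(b)] if $N$ is an integer and $N\ge2n+\ell-d$, then $\langle W\e^{\wh\theta}/P^2\rangle=0$.
\end{enumerate}
The functional is unique, except that in the situation of {\rm(b)} any multiple of $\M_\infty$ may be added. It satisfies
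\begin{equation}\label{quadW}
\M[f]=\sum_{j=1}^n\frac{W(z_j)f(z_j)}{B(z_j)P'(z_j)^2}\qquad(\deg f\le2n+\ell-1).
\end{equation}
\end{theorem}
\end{shaded}

\begin{proof}
At a simple zero, $P''(z_j)/P'(z_j)=\sum_{k\ne j}2/(z_j-z_k)$. Hence (a) says that
\begin{equation}\label{amod}
BP'\text{ is invertible modulo }P,\qquad W(BP''-AP')\equiv W'BP'\pmod P .
\end{equation}

Suppose that $\M$ exists. By \eqref{Wid} and \eqref{cong},
\begin{equation}\label{SW}
W\equiv SBP',\qquad W'\equiv S(BP''-AP')\pmod P .
\end{equation}
Since $W$ is invertible modulo $P$, this implies \eqref{amod}. Condition (b) follows from $W/P^2=\nabla(R/P)$, Lemma \ref{first}(ii) and \eqref{kernel}. Since $R/P\in\K_{-2n-\ell-1}$, for $\deg f\le2n+\ell-1$ we have
\[
\M[f]=\langle fS/P\rangle=\sum_jf(z_j)S(z_j)/P'(z_j),
\]
which is \eqref{quadW}.

For uniqueness, note that $\deg S<n$, so the first congruence in \eqref{SW} determines $S$. The series $R/P$ is determined up to an element of $\ker\nabla\cap\K_{-2n-\ell-1}$. By \eqref{kernel}, this space is non-zero exactly in the situation of (b). It is then spanned by $\e^\theta$, the Stieltjes series of $\M_\infty$.

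Conversely, assume (a) and (b). Let $S$ be the polynomial of degree less than $n$ with $SBP'\equiv W$ modulo $P$. By \eqref{amod}, both congruences \eqref{SW} hold. By \eqref{cong}, $P$ divides both $W-E_S$ and its derivative. Writing $W-E_S=PV$, we get $P'V\equiv0$ and hence $V\equiv0$ modulo $P$. Therefore $W-E_S=UP^2$ for a polynomial $U$, that is,
\[
\nabla(S/P)=U-W/P^2 .
\]
Lemma \ref{first} provides $H\in\K_{-2n-\ell-1}$ with $\nabla H=W/P^2$: use part (ii) in the situation of (b), and part (i) otherwise. Then $C=S/P+H$ lies in $\K_{-1}$ and satisfies $\nabla C=U$, so it defines a functional of type $(A,B)$. Finally $R=PH\in\K_{-n-\ell-1}$, so $P$ is $\ell$-degenerate, and its Wronskian is $P^2\nabla H=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf(1), (2)} Apply Theorem \ref{allell} with $\ell=d-1$ and with $W=\kappa$ a non-zero constant. Condition (a) becomes \eqref{SB}, the situation of (b) is the resonant case, and \eqref{quadW} becomes \eqref{quad}. By \eqref{amod}, $P$ divides $BP''-AP'$, which has degree at most $n+d-1$. Formula \eqref{quad} applies to $\mu_0,\dots,\mu_{2n-2}$, so the Hankel matrix factors through a Vandermonde matrix:
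\[
D_n=\prod_{j<k}(z_j-z_k)^2\prod_j\frac{\kappa}{B(z_j)P'(z_j)^2}.
\]
Since $\prod_jP'(z_j)^2=\prod_{j<k}(z_j-z_k)^4$, this is the stated value.

{\bf(3)} By Proposition \ref{wr}, $P$ is maximally degenerate with $\kappa=0$ exactly when $R/P\in\ker\nabla\cap\K_{-2n-d}$. By \eqref{kernel} this means that $C=S/P+t\e^\theta$, the last term being allowed only in the resonant case. The functionals with Stieltjes series of the form $S/P$ are exactly those vanishing on all multiples of $P$. They act by $f\mapsto\sum_c\res_c fS/P\,\dd z$.

Suppose that $\nabla(S/P)$ is a polynomial and that $S/P$ has a pole of order $k+1$ at $c$, so that $k<\ord_cP$. The coefficient of $(z-c)^{-k-2}$ in $\nabla(S/P)$ forces $B(c)=0$. The coefficient of $(z-c)^{-k-1}$ then forces $A(c)=kB'(c)$.

Conversely, assume \eqref{finres}. The map sending $f$ to the principal part of $\nabla f$ at $c$ is a triangular endomorphism of the span of $(z-c)^{-j-1}$, $0\le j\le k$. Its diagonal entries are $A(c)-jB'(c)$, so it has a non-zero kernel. By \eqref{crit}, an element of this kernel is the Stieltjes series of the required $\M_0$.
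\end{proof}

\paragraph{Counting the solutions.}
Let $D_{n+1,k}$ be the determinant obtained from $D_{n+1}$ by replacing the last row with $(\mu_{n+k},\dots,\mu_{2n+k})$. In \cite{BCG} maximal degeneracy is expressed by the equations
\begin{equation}\label{dets}
D_{n+1,0}=\dots=D_{n+1,d-2}=0 .
\end{equation}
They have spurious solutions with $D_n=0$, and it was left open whether there are other components of positive dimension.

\begin{corollary}\label{count}
Let $d\ge1$. Suppose that $A(c)\neq kB'(c)$ whenever $B(c)=0$ and $k=0,\dots,n-1$. If $\deg A<b$, suppose also that $N\notin\{n-1,n,\dots\}$. Then the functionals of type $(A,B)$ form a space of dimension $d$. The system \eqref{dets} has exactly $\binom{n+d-1}{n}$ solutions in $\mathbb P^{d-1}\setminus\{D_n=0\}$, counted with multiplicity. Each has the same multiplicity as the corresponding solution of \eqref{SB}.
\end{corollary}

\begin{proof}
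Suppose that $Bp'=Ap$ for a polynomial $p\ne0$. Then $N=\deg p$, so $\deg p\le n-2$, and $b=d+1\geq2$. At a zero $c$ of $B$ we get $A(c)=(\ord_cp)B'(c)$, contrary to the hypothesis. Thus $p\mapsto Bp'-Ap$ is injective. It raises all large degrees by exactly $d$, so its cokernel has dimension $d$.

Let $X\subset\mathbb P^{d-1}\times\mathbb P^n$ be the scheme defined by the $n+d-1$ bilinear equations $\M[z^kP]=0$, $0\le k\le n+d-2$, where now $\deg P\le n$. Suppose that a point of $X$ has $\deg P<n$. Then $W=0$ by the degree bound in Proposition \ref{wr}, so $R/P\in\ker\nabla\cap\K_{-n-d}$. This space is zero by \eqref{kernel}. Hence $C=S/P$, and the analysis of poles in the previous proof gives $\M=0$, a contradiction. So $\deg P=n$ on $X$, and then $\kappa\ne0$ by Theorem \ref{main}(3). We may therefore normalize $P$ to be monic and $\kappa$ to be $1$.

Let $Z$ be the affine scheme of monic polynomials of degree $n$ satisfying \eqref{amod} with $W=1$. Simple roots are local coordinates on the space of polynomials, so the multiplicities of $Z$ are those of \eqref{SB}. For $W=1$ and $\ell=d-1$, the passage between $\M$ and \eqref{amod} in the proof of Theorem \ref{allell} uses only congruences modulo the monic polynomial $P$ and division by the non-zero complex numbers $\sigma(j)$. It is therefore valid with coefficients in any commutative $\C$-algebra, and it gives an isomorphism of schemes $X\simeq Z$.

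Being both projective and affine, $X$ is finite. By the bihomogeneous B\'ezout theorem its length is $\binom{n+d-1}{n}$. By Theorem \ref{main}(1), $X$ lies over $\{D_n\neq0\}$. There the first $n$ equations express $P$ as a regular function of $\M$, and the remaining ones become \eqref{dets}, because $D_{n+1,k}=D_n\,\M[z^{n+k}P]$.
\end{proof}

\section{Degenerate multiple orthogonality and nested Bethe equations}\label{sec4}

Write $L_k=(\delta-v_k)\cdots(\delta-v_0)$ and $L_{-1}=1$, so that $L=L_r$. For an operator $T=\sum_jt_j\delta^j$ we put $T^{(i)}=\sum_jt_j\nabla_i^{\,j}$. This substitution respects products, since $\delta$ and $\nabla_i$ have the same commutator with any function.

We first check that Bethe tuples describe the solutions of \eqref{nested}. This is known \cite{MV1,Fr}; we include a proof for arbitrary rational fields.

\begin{lemma}\label{miura}
Suppose that each $y_k$ has simple zeros and is relatively prime to $By_{k+1}$. Then $(y_1,\dots,y_r)$ is a Bethe tuple if and only if \eqref{nested} holds.
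\end{lemma}

\begin{proof}
The rational functions $q_j$ can have finite poles only at zeros of the $y_k$. Let $y_k(t)=0$. The equation \eqref{nested} for this zero says that the differential
\[
\omega=\exp\Big(\int\frac{A_k}{B}\,\dd z\Big)\frac{y_{k-1}y_{k+1}}{y_k^2}\,\dd z
\]
has no residue at $t$. In the local coordinate $x=\int_t^z\dd z/B$ we have $\delta=\partial_x$ and
\[
v_{k-1}=\frac1x+\alpha+O(x),\qquad v_k=-\frac1x+\beta+O(x),\qquad \omega=\text{const}\cdot\exp\Big(\int(v_k-v_{k-1})\dd x\Big)\dd x .
\]
So the residue vanishes exactly when $\alpha=\beta$. On the other hand,
\begin{equation}\label{block}
(\delta-v_k)(\delta-v_{k-1})=\delta^2-(v_k+v_{k-1})\delta+v_kv_{k-1}-\partial_xv_{k-1},
\end{equation}
and the only singular term on the right is $(\beta-\alpha)/x$. No two consecutive $y_k$ vanish at $t$, so the singular factors of $L$ come in disjoint blocks \eqref{block}. Hence \eqref{nested} implies that $L$ is regular at $t$.

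Conversely, let $L$ be regular at $t$. On a slit neighbourhood of $t$, the operator \eqref{block} annihilates $u_0=\exp\int v_{k-1}\dd x$ and $u_1=u_0\int\omega$. Each of them can be written as $L_{k-2}u$. Then $Lu=0$, so $u$ is holomorphic at $t$. Thus $u_1/u_0=\int\omega$ is meromorphic at $t$, and the residue vanishes.
\end{proof}

Given $R_0,\dots,R_r$, let $\mb M$ be the matrix with entry $\nabla_i^{\,j}R_i$ in row $j$ and column $i$, for $0\le i,j\le r$. Its leading principal minors are $W_1,\dots,W_{r+1}$.

\begin{proof}[Proof of Theorem \ref{main2}(1)]
\emph{Polynomiality.} By \eqref{pearson}, any row vector $\mb q$ satisfies
\[
B(\mb q\mb C)'+\mb q\mb C\mb G=(B\mb q'+\mb q\mb U)\mb C .
\]
Define polynomial vectors by $\mb p^{[0]}=\mb p$ and $\mb p^{[j+1]}=B(\mb p^{[j]})'+\mb p^{[j]}\mb U$. Then $(\nabla_i^{\,j}R_i)_i=\mb p^{[j]}\mb C$ for all $j$. In particular
\begin{equation}\label{MYC}
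\mb M=\mb Y\mb C,
\end{equation}
where $\mb Y$ has rows $\mb p^{[0]},\dots,\mb p^{[r]}$. Since $\mb C$ is upper unitriangular, $\mb M$ and $\mb Y$ have the same leading principal minors. So the $W_k$ are polynomials.

\emph{Degrees.} Starting from $L_{-1}=1$, define successively
\[
\rho_m=L_{m-1}^{(m)}R_m,\qquad v_m=G_m+B\rho_m'/\rho_m,\qquad L_m=(\delta-v_m)L_{m-1}.
\]
We shall see that this agrees with \eqref{vk}. By construction $L_m^{(i)}R_i=0$ for $i\le m$.

The recursion never stops. Indeed, if $\rho_m=0$ at some step, then $L_{m-1}^{(i)}R_i=0$ for all $i\le m$. Dividing $\delta^j$ on the right by the monic operator $L_{m-1}$ of order $m$, we see that the first $m+1$ columns of $\mb M$ have rank at most $m$ over $\K$. This contradicts properness.

The matrix $[L_{m-1}^{(i)}R_i]_{m,i}$ is upper triangular, and it is the product of a lower unitriangular matrix with $\mb M$. Hence $W_{k+1}=\rho_0\cdots\rho_k$. For $i<k$ the operator
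\begin{equation}\label{factor}
\nabla_k-v_i=\delta+A_{ik}+(k-i)B'-B\rho_i'/\rho_i
\end{equation}
is of the form considered in Lemma \ref{first}, with $e=d_{ik}$. Therefore
\begin{equation}\label{rhodeg}
\deg\rho_k\le\deg R_k+d_k\le n_{k+1}-n_k .
\end{equation}
Sum over $k=0,\dots,r$. The right sides add up to $0$, and the left sides add up to $\deg W_{r+1}\ge0$. So equality holds throughout, $\deg W_k=n_k$, and $W_{r+1}$ is a non-zero constant.

A unique rescaling makes $W_1,\dots,W_{r+1}$ monic. We perform it and put $y_k=W_k$. Then $\rho_k=y_{k+1}/y_k$, the $v_k$ are those of \eqref{vk}, and the $R_k$ solve \eqref{nolog}.

\emph{The operator $L$.} Since $\det\mb Y=1$, we can write $\mb p^{[r+1]}=-\sum_{j\le r}\tilde q_j\mb p^{[j]}$ with polynomials $\tilde q_j$. Thus $\nabla_i^{\,r+1}R_i+\sum_j\tilde q_j\nabla_i^{\,j}R_i=0$ for all $i$. The coefficients $q_j$ of $L$ satisfy the same linear system, whose matrix $\mb M$ is invertible. Hence $q_j=\tilde q_j$.

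\emph{Zeros of $B$.} If $B(c)=0$, then $\mb p^{[j]}(c)=\mb p(c)\mb U(c)^j$. As $\det\mb Y(c)=1$, the vector $\mb p(c)$ is cyclic for $\mb U(c)$. Because $\mb U(c)$ is upper triangular, the first $k$ components of $\mb p(c)$ form a cyclic vector for its leading $k\times k$ block. By the Cayley--Hamilton theorem the first $k$ iterates of this vector are independent, which means that $y_k(c)\ne0$.
\end{proof}

The converse rests on two propositions. The first builds the moment functionals, and the second supplies the excess of orthogonality.

\begin{proposition}\label{build}
Let $(y_1,\dots,y_r)$ be a Bethe tuple and let $R_0,\dots,R_r\in\K$ solve \eqref{nolog}. Then $W_k=y_k$ for $k=1,\dots,r+1$. Moreover there is exactly one pair consisting of a semiclassical system $\mb C$ and a polynomial vector $\mb p$ with $\mb p\mb C=(R_0,\dots,R_r)$.
\end{proposition}

\begin{proof}
Let $\mb E$ be the lower triangular rational matrix whose row $m$ lists the coefficients of $1,\delta,\dots,\delta^r$ in $(y_m/y_{m+1})L_{m-1}$. Its leading principal minor of order $k$ is $1/y_k$; in particular $\det\mb E=1$. Since $\nabla_i-v_i$ annihilates $y_{i+1}/y_i$, equation \eqref{nolog} gives $L^{(i)}_mR_i=0$ for $m\ge i$. Thus $\mb E\mb M$ is upper unitriangular, and $W_k=y_k$.

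Row reduction over $\C[z]$ gives a factorization $\mb E^{-1}=\mb Y_0\mb T$, with $\mb Y_0\in GL_{r+1}(\C[z])$ and with $\mb T$ rational and upper triangular. We claim that the diagonal entries of $\mb T$ have no zero or pole at any $t\in\C$.

If $B(t)=0$, then no $y_k$ vanishes at $t$. So $\mb E$, and hence $\mb T$, is holomorphic and invertible at $t$, and the claim follows.

If $B(t)\ne0$, solve \eqref{nolog} by analytic functions $f_0,\dots,f_r$ on a slit neighbourhood of $t$. They satisfy $L^{(i)}f_i=0$. For a Bethe tuple this equation is non-singular at $t$, so the $f_i$ extend holomorphically to $t$. Let $\mb M_t$ be the matrix built from the $f_i$ as $\mb M$ is from the $R_i$. As before, $\mb E\mb M_t$ is upper unitriangular, so $\det\mb M_t=1$. The matrix
\[
\mb Y_0^{-1}\mb M_t=\mb T\,(\mb E\mb M_t)
\]
is then upper triangular, holomorphic and invertible at $t$, and it has the same diagonal as $\mb T$. This proves the claim.

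The diagonal of $\mb T$ is therefore constant, and we absorb it into $\mb Y_0$. Now $\mb Y_0^{-1}\mb M=\mb T\mb E\mb M$ is upper unitriangular over $\K$. Subtract from each row polynomial multiples of the lower rows, working from left to right, so as to remove the polynomial parts above the diagonal. This gives \eqref{MYC}, with $\mb Y\in GL_{r+1}(\C[z])$ and with $\mb C=\mb 1+O(z^{-1})$ upper unitriangular.

The equations $L^{(i)}R_i=0$ mean that $B\mb M'+\mb M\mb G=\mb K\mb M$, where $\mb K$ is the companion matrix of $L$, a polynomial matrix. So \eqref{pearson} holds with the polynomial matrix $\mb U=\mb Y^{-1}(\mb K\mb Y-B\mb Y')$. We take for $\mb p$ the first row of $\mb Y$.

Any other pair $(\mb C_1,\mb p_1)$ gives, as in \eqref{MYC}, a factorization $\mb M=\mb Y_1\mb C_1$ with $\mb Y_1$ polynomial. Then $\mb Y^{-1}\mb Y_1=\mb C\mb C_1^{-1}$ is polynomial and equals $\mb 1+O(z^{-1})$. It is therefore the identity.
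\end{proof}

\begin{proposition}\label{degrees}
If \eqref{nolog} is solvable in $\K$, then it has a solution with $\deg R_k=n_{k+1}-n_k-d_k$ for all $k$. If no $\nu_{ik}$ is a non-negative integer, then \eqref{nolog} has exactly one solution satisfying \eqref{HP}.
\end{proposition}

\begin{proof}
Put $\rho_i=y_{i+1}/y_i$. For $i<k$, write $i\sim k$ if $zA_{ik}/B$ has an integer limit at infinity. In that case $\psi_{ik}=\exp\int(G_k-G_i)/B$ belongs to $\K$, and $\nabla_k(f/\psi_{ik})=(\nabla_if)/\psi_{ik}$. Hence $R_i/\psi_{ik}$ solves the homogeneous version of the $k$-th equation \eqref{nolog}. Subtracting multiples of these series from $R_k$, for $k=1,2,\dots,r$ in turn, we can arrange that
\begin{equation}\label{distinct}
\deg R_k\ne\deg(R_i/\psi_{ik})\qquad\text{whenever }i\sim k .
\end{equation}
The process ends because each subtraction lowers $\deg R_k$ and only finitely many values are forbidden.

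We show by induction on $m$ that
\begin{equation}\label{exact}
\deg L_{m-1}^{(k)}R_k=\deg R_k+\sum_{i<m}d_{ik}\qquad\text{for all }k\ge m .
\end{equation}
The case $m=0$ is trivial. Assume \eqref{exact} for some $m$ and let $k>m$. By Lemma \ref{first}, the operator $\nabla_k-v_m$ raises the degree of a series by exactly $d_{mk}$, unless $m\sim k$ and the series has the same degree as $\rho_m/\psi_{mk}$, which spans the kernel. If $m\sim k$, then $\deg A_{mk}<b$, so $d_{ik}=d_{im}$ for $i<m$. The inductive hypothesis for $k$ and for $m$ then gives
\[
\deg L_{m-1}^{(k)}R_k-\deg\rho_m=\deg R_k-\deg R_m ,
\]
and \eqref{distinct} rules out the exception. This proves \eqref{exact}. Taking $m=k$ gives the first assertion.

For the second, let $m_{ik}=n_{k+1}-n_k-\sum_{j=i}^{k-1}d_{jk}$ for $0\le i\le k$. If $\deg A_{ik}<b$, the operator \eqref{factor} has $\sigma(m_{ik}-s)=\nu_{ik}-s$. Otherwise its $\sigma$ is a non-zero constant. By Lemma \ref{first}(i), it maps $\K_{m_{ik}}$ bijectively onto $\K_{m_{i+1,k}}$. Composing these maps, we find that $L_{k-1}^{(k)}$ is a bijection from $\K_{n_{k+1}-n_k-d_k}$ onto $\K_{n_{k+1}-n_k}$, and the latter space contains $y_{k+1}/y_k$.
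\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2) and (3)]
We saw in the proof of (1) that a proper maximally degenerate pair has a unique rescaling with all $W_k$ monic, and that its $R_k$ then satisfy \eqref{nolog} and \eqref{HP}. By Proposition \ref{build}, for a given Bethe tuple every solution of \eqref{nolog} and \eqref{HP} comes from exactly one such normalized pair. Both statements now follow from Proposition \ref{degrees}.
\end{proof}

\begin{remark}
The first inequality in \eqref{rhodeg} shows that $\sum_k(\deg R_k+d_k)\ge0$ for every polynomial vector with $W_{r+1}\neq0$. Thus \eqref{HP} is the highest degeneracy that a proper pair can have. If no $zA_{ik}/B$ has an integer limit at infinity, the operators \eqref{factor} are injective, and properness just means that no $R_k$ is zero.
\end{remark}

\section{Explicit verifications}

\begin{example}[Failure at every resonance]\label{exbessel}
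Let $B=z^2$ and $A=Nz+1$, with $N\ge2n-1$ an integer, so that $d=1$. Define $P=\sum_ka_kz^k$ by $a_n=1$ and
\[
(k-n)(k+n-1-N)\,a_k=(k+1)\,a_{k+1},\qquad 0\le k<n .
\]
Then $BP''-AP'=n(n-1-N)P$ and $a_0\ne0$. So the zeros of $P$ are simple and solve \eqref{SB}.

The moments of any functional of type $(A,B)$ satisfy $\mu_k=(k-N)\mu_{k+1}$, whence $\mu_0=\dots=\mu_N=0$. Thus \emph{every} monic polynomial of degree $n$ is maximally degenerate, with $\kappa=(N+1-2n)\mu_{2n}=0$. Orthogonality carries no information about \eqref{SB} here.
\end{example}

\begin{example}[A resonance without obstruction]
Let $A=kB'$ with $k\geq1$ an integer, so that $\e^{\wh\theta}=B^k$ and $N=kb$. For a solution of \eqref{SB}, all finite residues of $B^kP^{-2}\dd z$ vanish. Hence \eqref{obstr} holds, and every solution comes from a proper pair, for every $n$.
\end{example}

\begin{example}[Properness is needed]\label{exfinite}
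The functional $\M[f]=f'(0)-f(0)$ is of type $(z+1,z)$. The polynomial $P=z^2(z-a)$ is maximally degenerate for it whatever $a$ is. For $a\ne0$, however, $P$ divides $BP''-AP'$ only if $a=3$. So the non-vanishing of the Wronskian, which is used in \cite{BCG} to derive the differential equation, has to be assumed outside the generic case.
\end{example}

\begin{example}[Two species]
Take $r=2$, $B=1$, $A_1=A_2=z$ and $n_1=n_2=1$. Equation \eqref{pearson} gives
\[
C_{01}=\frac az+\frac a{z^3}+\cdots,\qquad C_{12}=\frac {a'}z+\frac{a'}{z^3}+\cdots,\qquad C_{02}=\frac mz+\frac{aa'}{2z^2}+\frac m{2z^3}+\cdots,
\]
with free parameters $a,a',m$. The conditions \eqref{HP} are $\deg R_1\le-1$ and $\deg R_2\le-3$. For $p_0=z-t$ they give $p_1=-a$, $2tm=-aa'$ and $m=taa'$. With $aa'\neq0$ we obtain $t^2=-\frac12$ and $W_2=-at(z+t)$. The points $z^{(1)}=t$ and $z^{(2)}=-t$ do solve \eqref{nested}, which for them reads $-1/(2t)=t$.
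\end{example}

\section{Conclusions and further problems}

For one species, Theorem \ref{main} describes all maximally degenerate pairs and decides which critical configurations they produce. For several species, Theorem \ref{main2} does the same for proper pairs. We have not treated the following questions.
\begin{enumerate}
\item[-] For $r\ge2$, classify the improper pairs, and find contour integral representations of the functionals $\M_{ik}$.
\item[-] Find the analogue of Theorem \ref{main2} for other root systems, and for the Bethe equations of the XXX and XXZ chains.
\item[-] Use \eqref{quad} to study the functionals attached to a sequence of critical configurations as $n\to\infty$.
\end{enumerate}

\appendix
\section{Contours and weights in the Heine--Stieltjes case}\label{appcont}

Let $d\ge1$ and $\deg A<b$, and let $B$ have simple zeros $c_0,\dots,c_d$. Then $\e^\theta=\prod_k(z-c_k)^{\alpha_k}$, where the exponents $\alpha_k=-1-A(c_k)/B'(c_k)$ are arbitrary complex numbers. The construction below makes no distinction between integer and non-integer exponents.

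Join $c_0,\dots,c_d$ by a simple polygonal arc. For each $k$ with $\re\alpha_k\le-1$, replace the part of the arc inside a small disc centred at $c_k$ by the boundary circle. The result is a graph whose vertices are the junction points and the remaining $c_k$. Orient its edges $\gamma_j$ and fix a branch of $\e^\theta$ on each.

The faces of the graph are the discs, with base points $c_k$, and the unbounded face, with base point $\infty$. The dual path $\wh\gamma_j$ runs from the base point of the face to the right of $\gamma_j$ to that of the face to its left. It meets the graph once, on $\gamma_j$, and it avoids the zeros of $P$.

\begin{proposition}
If $(\M,P)$ is maximally degenerate with $\kappa=1$, then
\[
\M[f]=\sum_js_j\int_{\gamma_j}f\,\e^\theta\dd z,\qquad s_j=\frac1{2\pi i}\int_{\wh\gamma_j}\frac{\e^{-\theta}\,\dd z}{BP^2},
\]
up to a multiple of $\M_\infty$ in the resonant case. The branch on $\wh\gamma_j$ is continued from $\gamma_j$. At $\infty$ the integral is defined by termwise integration of the expansion; it is an ordinary integral when $\re N<2n-1$.
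\end{proposition}

This extends the formula for the weights obtained in \cite{BCG}.

\begin{proof}
Near each base point $q$ put
\[
F(z)=\frac{S(z)}{P(z)}+\e^{\theta(z)}\int_q^z\frac{\e^{-\theta}\,\dd x}{BP^2}.
\]
By \eqref{Wid}, $\nabla F=U$. At $q=\infty$ the integrand has no term in $x^{-1}$, by non-resonance or by \eqref{obstr}. The second summand of $F$ is then a convergent series in $\K_{-2n-d}$. So $F=C$ by the uniqueness in Theorem \ref{allell}, after changing $\M$ by a multiple of $\M_\infty$ in the resonant case. At $q=c_k$ the integrand is $(x-c_k)^{-\alpha_k-1}$ times a holomorphic function, with $\re(-\alpha_k-1)\ge0$. So $F$ is holomorphic at $c_k$.

The equation $\nabla F=U$ has no finite singular points other than the $c_k$, and the faces are simply connected on the sphere. Hence $F$ extends holomorphically to each face, with boundary values on the open edges. At a vertex $c_k$, where $\re\alpha_k>-1$, we have
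\[
F=\e^\theta\Big(\text{const}+\int U\e^{\wh\theta}\dd z\Big)=o(|z-c_k|^{-1}).
\]
Cauchy's theorem now gives
\[
\M[f]=\frac1{2\pi i}\oint fF\,\dd z=\frac1{2\pi i}\sum_j\int_{\gamma_j}f\,(F_{\rm right}-F_{\rm left})\,\dd z .
\]
By the definition of $F$, the jump $F_{\rm right}-F_{\rm left}$ on $\gamma_j$ equals $2\pi i\,s_j\e^\theta$.
\end{proof}

\section{Removing the resonance by truncation}\label{apptrunc}

Maximal degeneracy involves only the moments $\mu_0,\dots,\mu_{2n+d-2}$. A \emph{truncated functional of type $(A,B)$} is a linear form on the polynomials of degree at most $2n+d-2$ that vanishes on $Bp'-Ap$ whenever $\deg p\le2n-2$.

\begin{proposition}
Let $z_1,\dots,z_n$ be distinct points that are not zeros of $B$. Whether or not $(A,B,n)$ is resonant, they solve \eqref{SB} if and only if $P=\prod_j(z-z_j)$ is maximally degenerate for a non-zero truncated functional of type $(A,B)$. This functional is unique up to a factor, and is given by the sum in \eqref{quad}.
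\end{proposition}

\begin{proof}
The linear forms vanishing on $z^kP$ for $k\le n+d-2$ are those of the shape $f\mapsto\sum_j\lambda_jf(z_j)$. The map $p\mapsto(p(z_j),p'(z_j))_j$ embeds the polynomials of degree at most $2n-2$ as a hyperplane in $\C^{2n}$. By the residue theorem for $pP^{-2}\dd z$, this hyperplane is
\[
\sum_j\Big(\frac{p'(z_j)}{P'(z_j)^2}-\frac{p(z_j)P''(z_j)}{P'(z_j)^3}\Big)=0 .
\]
Hence $\sum_j\lambda_j(Bp'-Ap)(z_j)$ vanishes for all such $p$ exactly when, for some constant $\kappa$,
\[
\lambda_jB(z_j)=\frac{\kappa}{P'(z_j)^2},\qquad \lambda_jA(z_j)=\frac{\kappa P''(z_j)}{P'(z_j)^3},\qquad j=1,\dots,n.
\]
A non-zero solution requires $\kappa\ne0$, and it exists exactly when \eqref{SB} holds.
\end{proof}

\end{document}
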